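\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\begin{document}

\title{\bf The Maximum Degree of Additive Spanners\\ of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanning subgraph of the hypercube $Q_n$ is a \emph{$2k$-additive spanner} if each of its distances exceeds the corresponding distance in $Q_n$ by at most $2k$. Let $\Delta_{2k}(n)$ be the least maximum degree of such a subgraph. We prove that $\Delta_{2k}(n)=(1+o(1))\frac{n}{k\ln n}$ for every fixed $k\geq 1$. This closes the gap between a lower bound of Arizumi, Hamburger and Kostochka and an upper bound of Nenadov, Sawhney, Sudakov and Wagner, which left the order of magnitude open for every fixed $k$. We also find $\Delta_{2k}(n)$ asymptotically for all $k=o(n)$. The same formula holds up to $k=\sqrt n$, and beyond that point the answer is $(1+o(1))\frac{n}{2k\ln(n/k)}$.
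\end{abstract}

\section{Introduction}

Let $G$ be a spanning subgraph of the $n$-dimensional hypercube $Q_n$. Write $d_G$ for distance in $G$ and $d$ for distance in $Q_n$. We call $G$ a \emph{$2k$-additive spanner}, or a \emph{$2k$-detour subgraph}, if
\[d_G(x,y)\leq d(x,y)+2k\]
for all vertices $x$ and $y$. As $Q_n$ is bipartite, only even errors need to be considered. Our subject is the quantity
\[\Delta_{2k}(n)=\min\{\Delta(G): G\text{ is a $2k$-additive spanner of }Q_n\},\]
where $\Delta(G)$ is the maximum degree of $G$. It is also denoted by $\Delta_{2k,\infty}(n)$.

Spanners of the hypercube go back to the work of Peleg and Ullman \cite{pelegullman} on synchronizing networks. Additive spanners were studied by Liestman and Shermer \cite{liestmanshermer}, and the 2-additive spanners of $Q_n$ by Erd\H{o}s, Hamburger, Pippert and Weakley \cite{ehpw}. The early upper bounds on $\Delta_2(n)$ were linear in $n$. Arizumi, Hamburger and Kostochka \cite{ahk} then showed that, for $k\geq 1$ and $n\geq 21$,
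\[e^{-4k}\,\frac{n}{\ln n}\leq \Delta_{2k}(n)\leq 20\,\frac{n\ln\ln n}{\ln n}.\]
By iterating their construction, Nenadov, Sawhney, Sudakov and Wagner \cite{nssw} obtained, for fixed $k$ and large $n$,
\[\Delta_{2k}(n)\leq 10^{4k}\,\frac{n\ln^{(k+1)}n}{\ln n},\]
where $\ln^{(k+1)}$ is the logarithm iterated $k+1$ times. To our knowledge these are the best previous bounds. For each fixed $k$ they differ by an unbounded factor, so they do not decide whether a constant error is compatible with maximum degree $O(n/\ln n)$.

Our main result shows that an error of 2 is already enough for this, and gives the leading constant for every $k$.

\begin{theorem}\label{fixed}
For fixed $k\geq 1$,
\[\Delta_{2k}(n)=\left(1+O\left(\frac{\ln\ln n}{\ln n}\right)\right)\frac{n}{k\ln n}.\]
\end{theorem}

We can also let the error grow with the dimension. The answer then changes form at $k=\sqrt n$.

\begin{theorem}\label{general}
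For positive integers $n$ and $k$,
\[\Delta_{2k}(n)=
\begin{cases}
(1+o(1))\,\dfrac{n}{k\ln n} & \text{if } k\leq \sqrt n,\\[3ex]
(1+o(1))\,\dfrac{n}{2k\ln (n/k)} & \text{if } k\geq \sqrt n,
\end{cases}\]
where the $o(1)$ terms tend to zero as $n/k\to\infty$.
\end{theorem}

Since $\Delta_{2k}(n)$ is non-increasing in $k$, it follows that $\Delta_{2k}(n)$ is bounded when $n/k$ is bounded. Theorem \ref{general} therefore covers the whole range in which $\Delta_{2k}(n)$ tends to infinity.

Both upper bounds come from a result in which no detours are allowed. A \emph{geodesic} is a shortest path of the hypercube. Let us call a family of spanning subgraphs of $Q_N$ a \emph{geodesic cover} if every two vertices are joined by a geodesic that lies entirely in one member of the family. In Section \ref{covers} we find small geodesic covers of low degree.

\begin{theorem}\label{cover}
Let $N$ be sufficiently large and let $1\leq L\leq(\ln N)^2$. Then $Q_N$ has a geodesic cover with at most $e^L(\ln N)^{21}$ members, each of maximum degree at most $\left(1+\frac{1}{\ln N}\right)\frac NL$.
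\end{theorem}

In Section \ref{constructions} we turn geodesic covers into spanners, which proves the upper bounds in Theorems \ref{fixed} and \ref{general}. The matching lower bounds are in Section \ref{lower}, and Section \ref{questions} contains some open problems.

One may instead try to minimize the number of edges, and that problem behaves quite differently. Balogh and Kostochka \cite{baloghkostochka} showed that 2-additive spanners of $Q_n$ have average degree $\Omega(\ln n)$, whereas 4-additive spanners can have bounded average degree \cite{ahk}. For the version in which only adjacent pairs $x,y$ are constrained, see Hamburger, Kostochka and Sidorenko \cite{hks}.

\section{Preliminaries}

Here we fix our notation and collect the standard tools that we need.

We write $[n]=\{1,\dots,n\}$ and identify the vertex set of $Q_n$ with $\{0,1\}^n$. The \emph{direction} of an edge is the coordinate in which its ends differ, and we say that a step along the edge \emph{flips} this coordinate. A path is a geodesic exactly when it flips no coordinate twice, so two vertices at distance $\ell$ are joined by $\ell!$ geodesics. When the coordinates have been divided into blocks, we write a vertex as $(v_1|\dots|v_t)$, where $v_i$ is its restriction to the $i$th block. Empty blocks are allowed, $Q_0$ being a single vertex.

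A geodesic between two vertices of a subcube stays inside that subcube. Hence, for $N'\leq N$, a geodesic cover of $Q_N$ restricts to a geodesic cover of $Q_{N'}$, with no increase in the number of members or in their degrees.

Let $m=2^a-1$ and let $g_1,\dots,g_m$ be the non-zero vectors of $\mathbb{F}_2^a$. The \emph{syndrome} of $v\in\{0,1\}^m$ is the sum $\sigma(v)$ of those $g_i$ for which $v$ has a 1 in coordinate $i$. The fibres of $\sigma$ are the cosets of the \emph{Hamming code}. Flipping coordinate $i$ adds $g_i$ to the syndrome. Thus, starting from any vertex, we can reach any prescribed syndrome in at most one step.

We use the following facts. For the first two, see Alon and Spencer \cite{alonspencer}.

\begin{enumerate}
\item \emph{Chernoff's inequality.} If $X$ is a binomial random variable with mean $\mu$ and $0<\delta\leq 1$, then $\mathbb{P}(X\geq(1+\delta)\mu)\leq e^{-\delta^2\mu/3}$.
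\item \emph{The Local Lemma.} Suppose that each of finitely many events has probability at most $p$, and is mutually independent of all but at most $K$ of the others. If $ep(K+1)\leq 1$, then with positive probability none of the events occurs.
\item For every integer $\ell\geq 1$ we have $(\ell/e)^\ell\leq \ell!\leq e\ell\,(\ell/e)^\ell$.
\end{enumerate}

Finally, given $n$ and $k$, we put
\[h=\frac nk\qquad\text{and}\qquad \Lambda=\min\{\ln n,\,2\ln h\}=\ln h+\ln\min\{h,k\}.\]
Then $\ln h\leq\Lambda\leq 2\ln h$ whenever $k\leq n$, and Theorem \ref{general} says that $\Delta_{2k}(n)=(1+o(1))h/\Lambda$ as $h\to\infty$.

\section{Geodesic covers of low degree}\label{covers}

Before proving Theorem \ref{cover}, we explain where the saving over earlier constructions comes from. When the degrees are about $N/L$, the critical pairs are those at distance about $L$. One way to cover them is to divide the coordinates into $L^2$ blocks and to take, for each choice of $L$ blocks, all edges with directions in those blocks. This is, in essence, the starting point of \cite{ahk} and \cite{nssw}. It requires $\binom{L^2}{L}=e^{(1+o(1))L\ln L}$ subgraphs, and the factor $\ln L$ in the exponent is responsible for the extra logarithms in the bounds quoted above.

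We use random subgraphs instead. Our first lemma shows that a random subgraph of density $1/L$ serves a given nearby pair with probability not much less than $e^{-L}$. Second moment estimates for geodesics in random subgraphs of the cube are due to Fill and Pemantle \cite{fillpemantle}; see also Anastos, Diskin, Elboim and Krivelevich \cite[Lemma 4.1]{adek}. We need an estimate that also holds far below the threshold for a geodesic to appear, so we give a proof.

\begin{lemma}\label{near}
There is an absolute constant $c>0$ with the following property. Let $L\geq 1$, and form $H\subseteq Q_N$ by keeping each edge independently with probability $1/L$. If $d(x,y)=\ell\geq 1$, then $H$ contains a geodesic from $x$ to $y$ with probability at least $ce^{-L}/\ell^2$.
\end{lemma}

\begin{proof}
The event is increasing, so we may lower the edge probability to
\[q=\min\{1/L,\,(\ell!)^{-1/\ell}\}.\]
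Note that $q\leq e/\ell$. Put $w_i=i!\,q^i$, and let $X$ count the geodesics from $x$ to $y$ in $H$. Since $L^\ell/\ell!\leq e^L$, we have
\[e^{-L}\leq \mathbb{E}X=w_\ell\leq 1.\]
Fix a geodesic $P$ from $x$ to $y$ in $Q_N$. By symmetry $\mathbb{E}X^2=Y\,\mathbb{E}X$, where
\[Y=\sum_{P'}q^{|E(P')\setminus E(P)|}\]
and $P'$ runs over all geodesics from $x$ to $y$ in $Q_N$. By the Cauchy--Schwarz inequality, $\mathbb{P}(X>0)\geq(\mathbb{E}X)^2/\mathbb{E}X^2\geq e^{-L}/Y$. We always have $Y\leq\ell!$, so it is enough to show that $Y\leq\ell^2$ when $\ell$ exceeds some absolute constant.

The vertices that $P'$ shares with $P$ cut $P'$ into segments, and the sequence of segment lengths determines these vertices. A segment of length 1 is an edge of $P$. A segment of length $i\geq 2$ contains no edge of $P$, and given its ends it can be chosen in at most $i!$ ways. Hence $Y\leq a_\ell$, where
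\[a_0=1\qquad\text{and}\qquad a_j=a_{j-1}+\sum_{i=2}^{j}w_i\,a_{j-i}\quad(1\leq j\leq\ell).\]

Let $z=\ell^{2/\ell}$. The ratio of $w_iz^{-i}$ to $w_{i-1}z^{-(i-1)}$ is $iq/z$, which increases with $i$. The largest value of $w_iz^{-i}$ for $2\leq i\leq\ell$ is therefore attained at $i=2$ or at $i=\ell$. As $w_2z^{-2}\leq 2e^2/\ell^2$ and $w_\ell z^{-\ell}\leq 1/\ell^2$, we obtain
\[z^{-1}+\sum_{i=2}^{\ell}w_iz^{-i}\leq \ell^{-2/\ell}+\frac{2e^2}{\ell}=1-(2+o(1))\frac{\ln \ell}{\ell},\]
which is less than 1 for large $\ell$. Induction on $j$ now gives $a_j\leq z^j$ for all $j\leq \ell$. In particular $Y\leq z^\ell=\ell^2$.
\end{proof}

There are too many distant pairs to treat in this way, but a few explicit subgraphs cover all of them. We let the number of 1's in one block of coordinates decide which other directions are available. This device is taken from the construction in \cite[Section 3]{nssw}, which builds on \cite{ahk}.

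\begin{lemma}\label{far}
Let $1\leq t\leq N$. There are $t$ spanning subgraphs of $Q_N$, each of maximum degree at most $2\lceil N/t\rceil$, such that any two vertices at distance at least $2t^2$ are joined by a geodesic in one of them.
\end{lemma}

\begin{proof}
Partition $[N]$ into sets $I_1,\dots,I_t$ of size at most $\lceil N/t\rceil$, and let $s_i(x)$ be the number of 1's that $x$ has in $I_i$. The graph $F_i$ contains every edge with direction in $I_i$. For $j\neq i$, it contains an edge $xx'$ with direction in $I_j$ if and only if $s_i(x)\equiv j \pmod t$. This is well defined because $s_i(x)=s_i(x')$. The edges of $F_i$ at any one vertex have their directions in at most two of the sets, which gives the degree bound.

Suppose that $d(x,y)\geq 2t^2$. Some $I_i$ contains at least $2t$ coordinates in which $x$ and $y$ differ, and $x$ takes the same value in some $t$ of these. Starting from $x$, flip these $t$ coordinates one at a time. The value of $s_i$ then runs through $t+1$ consecutive integers. For each $j\neq i$, pause when $s_i$ is first congruent to $j$, and flip all the coordinates of $I_j$ in which $x$ and $y$ differ. Finish by flipping the remaining coordinates of $I_i$ in which they differ. This is a geodesic from $x$ to $y$ in $F_i$.
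\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Let
\[t=\lceil(\ln N)^3\rceil,\qquad \ell_0=2t^2,\qquad M=\lceil e^L(\ln N)^{20}\rceil.\]
Lemma \ref{far} provides $t$ subgraphs, of maximum degree at most $2\lceil N/t\rceil\leq N/L$, that deal with all pairs at distance at least $\ell_0$. For the other pairs, take independent random subgraphs $H_1,\dots,H_M$ of $Q_N$, each distributed as in Lemma \ref{near}.

At each vertex $x$ we base two kinds of bad event. For each $y$ with $1\leq d(x,y)\leq\ell_0$, let $A_{x,y}$ be the event that no $H_i$ contains a geodesic from $x$ to $y$. Let $A_x$ be the event that $x$ has degree greater than $(1+1/\ln N)N/L$ in some $H_i$.

Put $p=\exp\left(-\frac c5(\ln N)^8\right)$. Since $\ell_0^2=(4+o(1))(\ln N)^{12}$, Lemma \ref{near} gives
\[\mathbb{P}(A_{x,y})\leq\exp\left(-\frac{cMe^{-L}}{\ell_0^2}\right)\leq p.\]
Since $L\leq(\ln N)^2$ and $\ln M=O((\ln N)^2)$, Chernoff's inequality gives
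\[\mathbb{P}(A_x)\leq M\exp\left(-\frac{N}{3(\ln N)^4}\right)\leq p.\]

An event based at $x$ depends only on edges with both ends within distance $\ell_0$ of $x$. It is therefore mutually independent of the events based at distance more than $2\ell_0$ from $x$. A ball of radius $\rho$ in $Q_N$ has at most $(N+1)^\rho$ vertices, and so at most $(N+1)^{\ell_0}$ events are based at each vertex. Hence we may take
\[K=(N+1)^{3\ell_0}=\exp\left(O((\ln N)^7)\right)\]
in the Local Lemma. For large $N$ we have $ep(K+1)\leq 1$, so some choice of $H_1,\dots,H_M$ avoids all the bad events.

Together with the subgraphs from Lemma \ref{far}, this choice gives a geodesic cover with the required degrees. It has $M+t\leq e^L(\ln N)^{21}$ members.
\end{proof}

\begin{remark}
The base $e$ in Theorem \ref{cover} is best possible. Let $L\leq(\ln N)^2$ be a positive integer. In a subgraph of maximum degree at most $(1+o(1))N/L$, at most $((1+o(1))N/L)^L$ paths of length $L$ start at a given vertex. There are $\binom NL$ vertices at distance $L$ from this vertex, so a geodesic cover by such subgraphs has at least $e^{(1-o(1))L}$ members as $L\to\infty$.
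\end{remark}

\section{Constructions of spanners}\label{constructions}

In both of our constructions, a few coordinates are set aside to select a member of a geodesic cover of the others. All extra steps of a path are spent on these few coordinates.

\subsection{Bounded error}

For fixed $k$ the selection is made by Hamming codes. The cosets of one Hamming code are used to select subgraphs in \cite{ahk,nssw}. We place a Hamming code on each of $k$ separate blocks, an arrangement that also appears in the semi-saturated subgraphs of Johnson and Pinto \cite{johnsonpinto}.

\begin{proof}[Proof of the upper bound in Theorem \ref{fixed}]
Choose $m=2^a-1$ with
\[\frac{n}{2(\ln n)^2}<m+1\leq\frac{n}{(\ln n)^2}.\]
Let $N=n-km$ and
\[L=k\ln(m+1)-21\ln\ln N=k\ln n-O(\ln\ln n).\]
For large $n$, Theorem \ref{cover} applies and gives a geodesic cover of $Q_N$ with at most $(m+1)^k$ members. Repeating members if necessary, we list them as $H_s$, where $s\in(\mathbb{F}_2^a)^k$.

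Write a vertex of $Q_n$ as $(v|z)$, where $v=(v_1|\dots|v_k)$, each $v_i\in\{0,1\}^m$ and $z\in\{0,1\}^N$. The graph $G$ contains every edge that changes $v$. It contains an edge from $(v|z)$ to $(v|z')$ if and only if $zz'$ is an edge of $H_s$, where $s=(\sigma(v_1),\dots,\sigma(v_k))$. Thus
\[\Delta(G)\leq km+\left(1+\frac1{\ln N}\right)\frac NL=\left(1+O\left(\frac{\ln\ln n}{\ln n}\right)\right)\frac{n}{k\ln n}.\]

Now let $x=(v|z)$ and $y=(v'|z')$ be any two vertices, and choose $s=(s_1,\dots,s_k)$ such that $H_s$ contains a geodesic from $z$ to $z'$. Walk from $x$ to $(v'|z)$ in $d(v,v')$ steps. For each $i\in[k]$, flip at most one coordinate of the $i$th block to make its syndrome equal to $s_i$. Follow the geodesic from $z$ to $z'$, and then undo these at most $k$ flips. We arrive at $y$ after at most $d(v,v')+d(z,z')+2k=d(x,y)+2k$ steps.
\end{proof}

\subsection{Growing error}

When $k$ is large we can no longer afford $k$ blocks in which every edge is present. We keep a single such block, the \emph{control}, and use it many times. Most of the other coordinates are divided into \emph{data blocks}, of which at most one is active at any vertex. A short block, the \emph{pointer}, says which one.

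The following rough count motivates the parameters. The control can have almost $h$ coordinates. A path first makes about $k$ steps that take the control away from its final value, each chosen from almost $h$ options. It then has to undo them, but it may do so in any order, which gives about $\min\{h,k\}$ options for each returning step. Altogether there are about $e^{k\Lambda}$ options, and Theorem \ref{cover} suggests that these should reduce the degree by a factor of $k\Lambda$.

To make use of the returning steps, we need a substitute for the syndrome that can be steered by any sufficiently large set of coordinates.

\begin{claim}\label{steer}
Let $1\leq r\leq u\leq m$ and $T=\max\left\{1,\left\lfloor\frac{1}{3m}\binom ur\right\rfloor\right\}$. There is a colouring $\chi:\{0,1\}^m\to[T]$ with the following property. For every $v\in\{0,1\}^m$, every $U\subseteq[m]$ of size $u$ and every $i\in[T]$, a vertex of colour $i$ can be obtained from $v$ by flipping exactly $r$ distinct coordinates of $U$.
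\end{claim}

We postpone the short proof of the claim to the end of the section.

\begin{proof}[Proof of the upper bound in Theorem \ref{general}]
Consider a sequence of pairs $(n,k)$ with $h\to\infty$. By passing to subsequences, we may suppose that $k$ is constant or that $k\to\infty$. The first case was dealt with above, so assume that $k\to\infty$. Fix an integer $r\geq 6$, and put
\[D=\frac{r+5}{r-5}\cdot\frac h\Lambda.\]
We shall construct a $2k$-additive spanner of maximum degree at most $(1+o(1))D$. This suffices, as $r$ is arbitrary. Throughout the proof, $h$ and $k$ are large in terms of $r$, and implied constants may depend on $r$.

\medskip
\textbf{The covers.} Let
\[m=\left\lfloor\frac{h}{(\ln h)^2}\right\rfloor,\qquad u_1=m,\qquad u_2=\min\left\{m,\left\lfloor\frac kr\right\rfloor\right\},\qquad B=\left\lfloor\frac{k}{r+4}\right\rfloor.\]
For $j=1,2$, let $\chi_j:\{0,1\}^m\to[T_j]$ be the colouring given by Claim \ref{steer} with $u=u_j$. Put $L_j=r\ln u_j-2\ln h$. Let $N_j=\lfloor DL_j\rfloor$ if $L_j\geq 1$, and let $N_j=0$ otherwise.

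We first check that $Q_{N_j}$ has a geodesic cover with at most $T_j$ members, each of maximum degree at most $(1+o(1))D$. This is trivial if $N_j=0$. Otherwise $1\leq L_j\leq r\ln h$. As $D=\Theta(h/\ln h)$, it follows that $\ln N_j=(1+o(1))\ln h$, and so $L_j\leq(\ln N_j)^2$. Theorem \ref{cover} now gives a cover with the stated degrees, and its number of members is at most
\[e^{L_j}(\ln N_j)^{21}=\frac{u_j^r(\ln N_j)^{21}}{h^2}\leq\frac{1}{3m}\left(\frac{u_j}{r}\right)^r\leq\frac1{3m}\binom{u_j}{r}.\]
Being an integer, this number is at most $T_j$.

Next, $\ln u_1+\ln u_2=\Lambda-O(\ln\ln h)$ and $\ln h\leq\Lambda$, so $L_1+L_2\geq(r-4-o(1))\Lambda$. Whether or not $L_j\geq 1$, we have $N_j\geq D(L_j-1)-1$. Therefore
\[N_1+N_2\geq(r-5)\Lambda D=(r+5)h,\]
and hence
\begin{equation}\label{room}
B(N_1+N_2)\geq\left(\frac{k}{r+4}-1\right)(r+5)h\geq n.
\end{equation}

\medskip
\textbf{The graph.} Choose the integer $a$ with $2B\leq 2^a<4B$. Fix a Hamilton cycle of $Q_a$, and let $w_1,\dots,w_{2B}$ be consecutive vertices on it. We say that $b\in[2B]$ has \emph{type} 1 if $b\leq B$, and type 2 otherwise.

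Since $a+m=o(n)$, inequality \eqref{room} lets us choose non-negative integers $n_1,\dots,n_{2B}$ with sum $n-a-m$, such that $n_b\leq N_j$ when $b$ has type $j$. For each $b$ of type $j$, restricting the cover of $Q_{N_j}$ and repeating members if necessary gives a geodesic cover $\{H_{b,i}:i\in[T_j]\}$ of $Q_{n_b}$.

Write a vertex of $Q_n$ as $(w|v|z_1|\dots|z_{2B})$, where $w\in\{0,1\}^a$ is the pointer, $v\in\{0,1\}^m$ is the control, and $z_b\in\{0,1\}^{n_b}$ is the $b$th data block. The graph $G$ consists of the following edges of $Q_n$.
\begin{enumerate}
\item Those that move $w$ along an edge of the Hamilton cycle.
\item All those that change $v$.
\item Those that move $z_b$ along an edge of $H_{b,\chi_j(v)}$, where $w=w_b$ and $j$ is the type of $b$.
\end{enumerate}
The two ends of an edge of the third kind have the same pointer and control, so the definition is symmetric. At most one data block can change at any given vertex. As $m=o(D)$, we conclude that
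\[\Delta(G)\leq 2+m+(1+o(1))D=(1+o(1))D.\]

\medskip
\textbf{The paths.} Let $x=(w|v|z_1|\dots|z_{2B})$ and $y=(w'|v'|z'_1|\dots|z'_{2B})$. Starting from $x$, change the control to $v'$ in $d(v,v')$ steps. From now on, let $S$ denote the set of coordinates in which the current control differs from $v'$. Initially $S$ is empty.

We carry out a round for each of $b=1,\dots,2B$ in turn. Let $j$ be the type of $b$, and pick $i$ such that $H_{b,i}$ contains a geodesic from $z_b$ to $z'_b$. Move the pointer to $w_b$ by a shortest route along the cycle. Choose a set $U\subseteq[m]$ of size $u_j$, taking $U\subseteq S$ if $j=2$ and $|S|\geq u_2$. By the choice of $\chi_j$, we can flip exactly $r$ coordinates of $U$ so that the control gets colour $i$ under $\chi_j$. Having done so, follow the geodesic from $z_b$ to $z'_b$.

After the $B$ rounds of type 1 we have $|S|\leq rB$. A round of type 2 reduces $|S|$ by exactly $r$ if it starts with $|S|\geq u_2$, and otherwise it ends with $|S|<u_2+r$. By induction, after $g$ rounds of type 2 we have $|S|\leq\max\{r(B-g),\,u_2+r\}$. So $|S|\leq u_2+r$ when all the rounds are over. We finish by flipping the coordinates in $S$ and moving the pointer to $w'$ by a shortest route along the cycle. This brings us to $y$.

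The initial change of the control and the steps in the data blocks account for at most $d(x,y)$ steps. The cycle has diameter less than $2B$, so the pointer moves at most $6B$ times in all. The other steps in the control number at most $2rB+u_2+r$. The length of our walk therefore exceeds $d(x,y)$ by at most
\[2(r+3)B+u_2+r\leq 2k-\left(\frac{2}{r+4}-\frac1r\right)k+r\leq 2k,\]
where the last inequality holds because $r\geq 6$ is fixed and $k$ is large. Hence $G$ is a $2k$-additive spanner.
\end{proof}

\begin{proof}[Proof of Claim \ref{steer}]
If $T=1$ there is nothing to prove. Otherwise, colour the vertices independently and uniformly at random. For a given triple $(v,U,i)$ there are $\binom ur$ distinct vertices available, and the probability that none of them has colour $i$ is
\[\left(1-\frac1T\right)^{\binom ur}\leq e^{-3m}.\]
Each of $v$, $U$ and $i$ can be chosen in at most $2^m$ ways. Since $8^me^{-3m}<1$, some colouring works for every triple.
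\end{proof}

\section{Lower Bounds}\label{lower}

Like Arizumi, Hamburger and Kostochka \cite{ahk}, we compare the number of vertices at a suitable distance from a fixed vertex with the number of short paths that leave it. To get the right constant, we also use the fact that a path with $2j$ extra steps must repeat a direction at least $j$ times. The following result completes the proofs of Theorems \ref{fixed} and \ref{general}.

\begin{theorem}
As $h\to\infty$, uniformly in $k\geq 1$,
\[\Delta_{2k}(n)\geq\left(1-O\left(\frac{\ln\Lambda}{\Lambda}\right)\right)\frac h\Lambda.\]
\end{theorem}

\begin{proof}
Let $G$ be a $2k$-additive spanner of $Q_n$ with maximum degree $\Delta$. We may assume that $\Delta\leq h$. Put $\ell=\lceil k\Lambda\rceil$, which is less than $n$ when $h$ is large, and fix a vertex $x$.

Each vertex at distance $\ell$ from $x$ in $Q_n$ is joined to $x$ by a path in $G$ of length $\ell+2j$, for some $0\leq j\leq k$. Such a path uses $\ell$ directions an odd number of times, and any other direction that it uses appears at least twice. It therefore uses at most $\ell+j$ distinct directions. So at least $j$ of its steps repeat the direction of an earlier step, and we mark $j$ such steps.

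The positions of the marked steps can be chosen in at most $\binom{\ell+2j}{j}\leq\binom{\ell+2k}{k}$ ways. Given the path so far, there are at most $\Delta$ choices for an unmarked step, and at most $s=\min\{\Delta,\ell+2k\}$ choices for a marked one. Summing over $j$ gives
\begin{equation}\label{count}
\binom n\ell\leq(k+1)\binom{\ell+2k}{k}\Delta^{\ell}(\Delta s)^k.
\end{equation}

Since $\ell+2k\leq k(\Lambda+3)$ and $e^\Lambda=\min\{h^2,n\}$, we have
\[\binom{\ell+2k}{k}\leq\big(e(\Lambda+3)\big)^k\quad\text{and}\quad\Delta s\leq\min\{h^2,\,n(\Lambda+3)\}\leq(\Lambda+3)e^\Lambda.\]
Also $k+1\leq e^k$ and $k\leq\ell/\Lambda$. The right-hand side of \eqref{count} is thus at most
\[(e\Delta)^\ell\big(e(\Lambda+3)\big)^{2\ell/\Lambda},\]
while the left-hand side is at least
\[\frac{(n-\ell)^\ell}{\ell!}\geq\frac1{e\ell}\left(\frac{e(n-\ell)}{\ell}\right)^\ell.\]
Taking $\ell$th roots, we find that
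\[\Delta\geq\frac{n-\ell}{\ell}\cdot(e\ell)^{-1/\ell}\cdot\big(e(\Lambda+3)\big)^{-2/\Lambda}.\]
The first factor is at least $\frac{h}{\Lambda+1}-1=(1-O(1/\Lambda))\frac h\Lambda$. As $\ell\geq\Lambda$, each of the other two is $1-O(\ln\Lambda/\Lambda)$, and the result follows.
\end{proof}

\section{Further Questions}\label{questions}

Theorem \ref{fixed} can be restated as $n/\Delta_{2k}(n)=k\ln n+O(\ln\ln n)$. We have not optimized the error term, and our bounds do not determine its sign.

\begin{question}
Is there a constant $\gamma$ such that $n/\Delta_2(n)=\ln n+(\gamma+o(1))\ln\ln n$? If so, what is it?
\end{question}

The spanners of \cite{ahk} and \cite{nssw} are explicit. For fixed $k$, the only part of our construction that is not explicit is the covering of nearby pairs in Theorem \ref{cover}.

\begin{question}
Is there an explicit geodesic cover of $Q_N$ with $N^{1+o(1)}$ members, each of maximum degree at most $(1+o(1))N/\ln N$?
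\end{question}

When $k$ is a fixed multiple of $n$, the quantity $\Delta_{2k}(n)$ is bounded, and it is more natural to fix the degree and minimize the error. Let $E_\Delta(n)$ be the least $2k$ for which $\Delta_{2k}(n)\leq\Delta$. By Theorem \ref{general}, both the lower and the upper limit of $E_\Delta(n)/n$ as $n\to\infty$ are $(1+o(1))/(\Delta\ln\Delta)$, where now $\Delta\to\infty$. Our methods are too wasteful to give sharp results for small $\Delta$.

\begin{question}
Does $E_\Delta(n)/n$ converge for each fixed $\Delta\geq 3$? In particular, how small can the error be for a subgraph of maximum degree $3$?
\end{question}

\end{document}
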